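# Terrain Guarding is W[1]-hard: tight lower bounds for guarding 1.5D terrains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that guarding a 1.5D terrain with $k$ guards is W[1]-hard. This answers the question of King and Krohn whether the problem is fixed-parameter tractable. Under the Exponential Time Hypothesis (ETH), no algorithm runs in time $f(k)n^{o(\sqrt k)}$ or $2^{o(\sqrt n)}$, so the known $n^{O(\sqrt k)}$ algorithm has the optimal exponent up to a constant factor. The known approximation schemes cannot be made efficient unless FPT = W[1]. The results hold for continuous, vertex and discrete guarding. For the first two variants they hold even on orthogonal terrains.

## 1. Introduction

A *terrain* $T$ is a simple polygonal chain whose $n$ rational vertices have nondecreasing $x$-coordinates. It is *strict* if the $x$-coordinates strictly increase, and *orthogonal* if its edges are alternately horizontal and vertical. The *ground* consists of the points on or vertically below $T$. Two points *see* each other if the segment between them misses the interior of the ground.

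Given $T$ and $k$, there are three standard questions.

- **Continuous guarding:** can $k$ points of $T$ see all of $T$?
- **Vertex guarding:** can $k$ vertices see all of $T$?
- **Discrete guarding:** can $k$ vertices see all vertices?

### Previous results

King and Krohn [11] proved NP-hardness. Gibson, Kanade, Krohn and Varadarajan [9] gave a PTAS for finite sets of guard candidates. Friedrichs, Hemmer, King and Schmidt [8] discretized the continuous problem, which puts it in NP and gives it a PTAS.

In 2009, King and Krohn called fixed-parameter tractability "the biggest remaining question regarding the complexity of terrain guarding". The best results on it have been the following.

- Ashok, Fomin, Kolay, Saurabh and Zehavi [2] solve continuous and discrete guarding in time $n^{O(\sqrt k)}$, and hence in time $2^{O(\sqrt n\log n)}$. They solve discrete guarding of orthogonal terrains in time $k^{O(k)}n^{O(1)}$.
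- Bonnet and Giannopoulos [4] exclude time $2^{o(n^{1/3})}$ under ETH, also for orthogonal terrains. Their conference version claimed a $2^{\Omega(\sqrt n)}$ bound, which they withdrew. They ask for the true exponent, and whether guarding general or orthogonal terrains is fixed-parameter tractable. They write that a negative answer for orthogonal terrains "would come as a real surprise".
- Tractability is known for other parameters, such as the number of reflex vertices [1]. W[1]-hardness in $k$ is known for guarding simple polygons [5].

### New results

**Theorem 1.** *Consider any of the three problems on strict terrains, or continuous or vertex guarding on orthogonal terrains.*

1. *The problem is W[1]-hard parameterized by $k$.*
2. *Under ETH, it has no $f(k)\,n^{o(\sqrt k)}$-time algorithm.*
3. *Under ETH, it has no $2^{o(\sqrt n)}$-time algorithm.*
4. *The minimum number of guards cannot be $(1+\eta)$-approximated in time $f(1/\eta)\,n^{O(1)}$ unless FPT = W[1], nor in time $f(1/\eta)\,n^{o(1/\sqrt\eta)}$ under ETH.*

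*Here $f$ is any computable function, and all running times may carry an extra factor polynomial in the input length.*

Part 2 matches the algorithm of [2]. Part 3 matches it up to the logarithm in the exponent.

We reduce from Marx's Grid Tiling problem [12, 7]. An instance consists of nonempty sets $\Gamma_{ij}\subseteq\{0,\dots,d-1\}^2$ for $1\le i,j\le m$. A solution consists of numbers $x_1,\dots,x_m,y_1,\dots,y_m$ with $(x_i,y_j)\in\Gamma_{ij}$ for all $i,j$.

**Theorem 2.** *From a Grid Tiling instance one can compute, in time polynomial in $m$ and $d$, a terrain $T$ with $n$ vertices, a finite set $W\subset T$, and an integer $k=\Theta(m^2)$, such that $n+|W|=O(m^2d^4)$ and:*

- *if the instance has a solution, then $k$ vertices see all of $T$;*
- *if at most $k$ points of $T$ see all of $W$, then the instance has a solution.*

*The terrain can be made orthogonal or strict, as desired.*

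### Idea of the proof

A guard stores an integer by choosing a step of a tiny staircase. A lower step sees more of one designated horizontal strip, because fewer steps are in the way. It looks at more distant strips at a flatter angle, so it sees less of the notches cut into them. The floor of a notch is covered jointly from the left and the right exactly when two shadow lengths sum to at most its width. Such floors are the critical edges of [8], and we use them to add integers.

We arrange the staircases on two concave walls that form a funnel. Concavity hides all unwanted guards behind the horizon. It also lets us confine a guard to its staircase using a witness on the *opposite* wall. This makes it possible to guess a new integer anywhere in the construction.

Passing information between two walls is an idea of King and Krohn [11]. Forcing guards with deep pits is standard; see [4]. Encoding pairs as single numbers and forcing equalities by a global count are familiar from planar hardness proofs such as [3].

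Section 2 converts Grid Tiling to a system of inequalities. Section 3 lays the system out in the plane, and Sections 4 and 5 build the terrains.

### Small parameters

We use three parameters $\delta,\varepsilon,\tau$, chosen in this order. We prove each claim for all sufficiently small positive values of the current parameter. In expressions such as $O(\varepsilon)$, the constants may depend on everything fixed earlier.

A suitable value can always be computed in polynomial time. The coordinates will be rational functions of the parameter, of polynomial degree and bit size. The truth of each claim depends only on the signs of polynomially many constant-degree polynomials in these coordinates:

- For $\delta$, these are comparisons of coordinates and slopes.
- For $\varepsilon$ and $\tau$, the claims are determined by the visibility regions of the vertices and of the points of $W$. It suffices to know the coordinate orders and triple orientations of these points, and the order in which the lines they span meet each edge.

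Cauchy's root bound gives a positive rational of polynomial size below all positive zeros and poles of the resulting nonzero functions. This value behaves like every smaller one.

## 2. Sum systems

A *sum system* has an odd integer $q\ge3$ and nodes $1,\dots,N$. Node $i$ has a variable $z_i$ with a finite nonempty domain $D_i\subset\mathbb Z$. Its *upper parent* is $i^+=i+q+2$ and its *lower parent* is $i^-=i+q$.

Each node is a *constant*, a *source* or a *gate*. Constants have domain $\{0\}$. Every other node satisfies $i^+\le N$. Every source is the upper parent of a gate.

Each gate $i$ has integers $\lambda_i\ge1$ and $\mu_i$, and imposes
$$\lambda_i z_i+\mu_i\ \ge\ \sigma_i\lambda_i z_{i^+}+z_{i^-},\tag{1}$$
where $\sigma_i=-1$ if $i^+$ is a source, and $\sigma_i=1$ otherwise. There are no other constraints. The *size* of the system is
$$\sum_i|D_i|+\sum_{\text{gates } i}|D_i|\cdot\min(|D_{i^+}|,|D_{i^-}|).$$

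**Lemma 3.** *A Grid Tiling instance can be converted in polynomial time into an equivalent sum system with $N=\Theta(m^2)$ nodes and size $O(m^2d^4)$.*

*Proof.* **A flow formulation.** Let $K=md^2$ and $I=\{-K,\dots,K\}$. Consider the cells $(i,j)\in\{0,\dots,m+1\}^2$, and call a cell *inner* if $1\le i,j\le m$. Each cell has four variables.

- $X_{ij}$ is the flow to cell $(i,j+1)$. Its domain is $\{0\}$ if $j=m+1$. Otherwise its domain is $\{0,d,\dots,(d-1)d\}$ if $1\le i\le m$, and $I$ if not.
- $Y_{ij}$ is the flow to cell $(i+1,j)$. Its domain is $\{0\}$ if $i=m+1$. Otherwise its domain is $\{0,\dots,d-1\}$ if $1\le j\le m$, and $I$ if not.
- $M_{ij}$ and $C_{ij}$ have domain $\{dx+y:(x,y)\in\Gamma_{ij}\}$ in inner cells, and $I$ elsewhere.

With $X_{i,-1}=Y_{-1,j}=0$, impose
$$M_{ij}\ge Y_{i-1,j}+X_{i,j-1},\qquad C_{ij}\ge M_{ij},\qquad Y_{ij}\ge -X_{ij}+C_{ij}.\tag{2}$$

Suppose (2) holds. Then each cell's outflow $X_{ij}+Y_{ij}$ is at least its inflow. Summed over all cells, outflow equals inflow, so every inequality in (2) is tight. In an inner cell, uniqueness of base-$d$ representation gives $X_{ij}=X_{i,j-1}$ and $Y_{ij}=Y_{i-1,j}$. Hence there are numbers $x_i,y_j$ with $X_{ij}=dx_i$ and $Y_{ij}=y_j$ in all inner cells. Since $M_{ij}=dx_i+y_j$, they solve the Grid Tiling instance.

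Conversely, take a solution. Set $X_{ij}=dx_i$ for $1\le i\le m$, $0\le j\le m$, and set $Y_{ij}=y_j$ for $0\le i\le m$, $1\le j\le m$. Write $s_i=d(x_1+\dots+x_i)$ and $s'_j=y_1+\dots+y_j$. For $0\le i,j\le m$, set
$$X_{0j}=-s'_j,\quad X_{m+1,j}=s'_j-s_m,\quad Y_{i0}=-s_i,\quad Y_{i,m+1}=s_i-s'_m.$$
Inflow now equals outflow in every cell. Give this common value to $M_{ij}$ and $C_{ij}$. All values lie in their domains, and (2) holds.

**Numbering the variables.** Place the variables at the distinct lattice points
$$M_{ij}:(2i,\,i+2j),\qquad C_{ij}:(2i+1,\,i+2j),$$
$$X_{ij}:(2i,\,i+2j+1),\qquad Y_{ij}:(2i+1,\,i+2j+1).$$
Let $q=2m+5$. For $-1\le a\le 2m+3$ and $-1\le b\le 3m+4$, give $(a,b)$ the node number
$$1+(2m+3-a)(q+2)+(3m+4-b)q.$$
This is injective, because $\gcd(q,q+2)=1$ and $a$ takes only $q$ consecutive values. Let $N$ be the number of $(-1,-1)$. The upper and lower parents of $(a,b)$ are $(a-1,b)$ and $(a,b-1)$.

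Make the $X_{ij}$ sources, the other variables gates, and all remaining nodes constants. The gates are as follows, where an index $-1$ denotes a constant.

| gate | upper parent | lower parent | $\lambda$ | $\mu$ |
|---|---|---|---|---|
| $M_{ij}$ | $Y_{i-1,j}$ | $X_{i,j-1}$ | $1$ | $0$ |
| $C_{ij}$ | $M_{ij}$ | $Y_{i,j-1}$ | $2K+1$ | $K$ |
| $Y_{ij}$ | $X_{ij}$ | $C_{ij}$ | $1$ | $0$ |

Since $|Y_{i,j-1}|\le K$, inequality (1) for $C_{ij}$ is equivalent to $C_{ij}\ge M_{ij}$. So the system is exactly (2).

**Size.** Call a domain *large* if it is $I$. All other domains have at most $d^2$ elements, so $\sum|D_i|=O(m^2d^2)$. Each gate involves three domains.

- A gate with no large domain contributes $O(d^4)$.
- There are $O(m)$ gates with one or two large domains. Each contributes $O(md^4)$.
- Three large domains require $i\in\{0,m+1\}$ and $j\in\{0,1,m+1\}$. These $O(1)$ gates contribute $O(m^2d^4)$ each. ∎

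## 3. Layouts

A layout describes the terrain at a coarse scale, with every gadget shrunk to a point.

### 3.1 Definition

A *layout* has a finite set of rational points, called *posts*, with distinct $x$-coordinates and positive heights. "Between" always refers to strict $x$-order. The *elevation* of $Q$ from $P$ is
$$\frac{y(Q)-y(P)}{|x(Q)-x(P)|}.$$
A post on a given side (left or right) of $P$ is *first* on that side if its elevation from $P$ is positive and strictly exceeds that of every other post on that side. It is *second* if it becomes first when the first post is deleted.

Each post is a *screen*, a *stair* or a *lamp*. Each stair or lamp $P$ faces left or right and has a finite nonempty domain $D_P\subset\mathbb Z$. Lamps have domain $\{0\}$. We require four conditions.

- **(L1)** Each side of each screen has a *reader*, which is a stair or lamp, and possibly an *owner*, which is a stair. They face the screen. If that side has no owner, the reader is first. Otherwise the owner is first, the reader is second, and the reader lies between the owner and the screen.
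- **(L2)** Every stair $P$ owns exactly one screen $S(P)$. If $P$ reads a screen $S$, then $S(P)$ lies between $P$ and $S$.
- **(L3)** Every stair $P$ has a first post $Q$ on the side it faces, called its *keeper*. The keeper is a stair or lamp facing $P$. If it is a stair, then $S(Q)$ lies between $Q$ and $P$.
- **(L4)** If both readers of a screen are stairs, then one of them reads no other screen.

These conditions imply:

$(*)$ *If $Q$ is a reader, owner or keeper of $P$, then every post between them lies strictly below the segment $QP$.*

Each screen also has a left-to-right list of *notches*, each with an integer *threshold*. Each value $t\in D_P$ of an owner $P$ *lights* some of the notches. These must be the notches farthest from $P$, and their number, which may be zero, must be nondecreasing in $t$.

An assignment of values $z_P\in D_P$ is *feasible* if every notch of every screen satisfies
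$$\text{the value of some owner lights the notch,}\quad\text{or}\quad z_L+z_R\le\theta.$$
Here $\theta$ is the threshold of the notch, and $L,R$ are the readers of its screen.

The *size* of a layout is the number of posts, plus $\sum_P|D_P|$, plus $\min(|D_L|,|D_R|)$ for each notch.

### 3.2 The funnel

**Lemma 4.** *A sum system with $N$ nodes and size $s$ can be converted in polynomial time into a layout with $\Theta(N)$ posts and size $O(s)$. The layout has a feasible assignment if and only if the system is satisfiable.*

*Proof.* **The walls.** Put $a_j=1$ for $j\le0$, and define
$$a_{j+2}=a_j+\frac{20\,(a_j+a_{j-q})}{10q+8}\quad(j\ge-1),\qquad g_j=\big((-1)^ja_j,\ 10j\big).$$
For $j\ge-1$, the increments $a_{j+2}-a_j$ are positive and strictly increase when $j$ grows by 2. So the points $g_j$ with $j$ odd, and those with $j$ even, form two strictly concave chains. These are the left and right walls. "Inward" means the direction from a wall toward the other wall. Since $q$ is odd, the recurrence says exactly that
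$$\text{the line }g_jg_{j+2}\text{ passes through }g_{j-q}-(0,8).\tag{3}$$

**The posts.** For each node $i$, the point $g_i$ is a post facing inward. It is a lamp if $i$ is a constant, and a stair with domain $D_i$ otherwise.

For each gate $i$, add the following posts near $g_i$.

| post | kind | inward offset from $g_i$ | depth below $g_i$ |
|---|---|---|---|
| $h_i$ | stair facing inward, domain $\sigma_i\lambda_iD_{i^+}$ | $2\delta$ | $3$ |
| $l_i$ | lamp facing inward | $3\delta$ | $5.1$ |
| $E_i$ | screen | $4\delta$ | $7$ |
| $F_i$ | screen | $8\delta$ | $9$ |

If $i^+$ is a source, also add a lamp $l'_i$ facing outward. It has inward offset $5\delta$ and lies $\delta^2$ below the segment $E_ig_{i^+}$. Its depth is $7-O(\delta)$.

Assign owners and readers as follows.

| screen | outer owner | outer reader | inner reader | inner owner |
|---|---|---|---|---|
| $F_i$ | $g_i$ | $h_i$ | $g_{i^-}$ | none |
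| $E_i$, if $i^+$ is not a source | $h_i$ | $l_i$ | $g_{i^+}$ | none |
| $E_i$, if $i^+$ is a source | $h_i$ | $l_i$ | $l'_i$ | $g_{i^+}$ |

**Looking outward.** From $E_i$, the elevations of $h_i,l_i,g_i$ are $2/\delta$, $1.9/\delta$ and $1.75/\delta$. From $F_i$, the elevations of $g_i,h_i,l_i,l'_i,E_i$ are $1/\delta$ times
$$\tfrac98,\quad 1,\quad 0.78,\quad \tfrac23+O(\delta),\quad \tfrac12.$$
Posts of other nodes have bounded elevation as $\delta\to0$. This proves (L1) on the outer sides.

**Looking inward.** By symmetry, let node $i$ be on the left wall. Take $p=(-a_i,y)$ with $10i-9\le y\le10i$. For even $j\ge0$, let $H_j$ be the height of the line $g_jg_{j+2}$ at $x=-a_i$.

From $p$, the point $g_{j+2}$ has larger elevation than $g_j$ if $H_j<y$, and smaller elevation if $H_j>y$. By concavity, $H_j$ strictly increases with $j$. The lines have positive slope, so (3) gives
$$H_{i+q-2}\le10i-28,\qquad H_{i+q}=10i-8,\qquad H_{i+q+2}\ge10i+12.$$
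Therefore the unique $g_j$ of largest elevation on the right wall is $g_{i^-}$ if $y=10i-9$, and $g_{i^+}$ if $y\ge10i-7$. Its elevation is positive.

As $\delta\to0$, every other post of the right wall tends to a point at least 3 below some $g_j$. Posts of the left wall that lie inward of $g_i$, $h_i$, $E_i$ or $F_i$ are lower than that post. The only exception is $l'_i$ as seen from $E_i$, whose elevation is exactly $\delta$ less than that of $g_{i^+}$. So for small $\delta$, on the inner side:

- $g_{i^-}$ is first for $F_i$;
- $g_{i^+}$ is first for $g_i$, $h_i$ and $E_i$;
- $l'_i$, if present, is second for $E_i$.

This completes (L1), and shows that the stairs $g_i$ and $h_i$ have keeper $g_{i^+}$.

**The remaining conditions.** There are three kinds of stairs, and each owns exactly one screen.

- The stair $h_i$ owns $E_i$ and reads only $F_i$, which lies beyond $E_i$.
- For a gate $j$, the stair $g_j$ owns $F_j$. Everything it reads or keeps is on the opposite wall, beyond $F_j$.
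- For a source $j=i^+$, the stair $g_j$ owns $E_i$. It keeps $g_i$ and $h_i$, and can read only $F_{i+2}$. All three lie beyond $E_i$.

This gives (L2) and (L3). Only the screens $F_i$ can have two stairs as readers, and one of them is $h_i$. So (L4) holds.

**The notches.** Suppose a screen has a single owner $P$, with domain $t_1<\dots<t_r$. Let $\theta:D_P\to\mathbb Z$ be nondecreasing. Create $r$ notches, numbered starting from the one farthest from $P$. Give notch $j$ the threshold $\theta(t_j)$, and let $t_j$ light notches $1,\dots,j-1$. The screen then enforces exactly $z_L+z_R\le\theta(z_P)$.

On $F_i$, use $\theta(t)=\lambda_it+\mu_i$. This enforces
$$z_{h_i}+z_{i^-}\le\lambda_iz_i+\mu_i,\tag{4}$$
where we identify $z_{g_j}$ with $z_j$. If $i^+$ is not a source, use $\theta(t)=t/\lambda_i$ on $E_i$. This enforces
$$z_{h_i}\ge\sigma_i\lambda_iz_{i^+}.\tag{5}$$

Now let $i^+$ be a source with domain $t_1<\dots<t_r$. Give $E_i$ notches $1,\dots,r-1$, numbered from $h_i$ toward $g_{i^+}$, all with threshold $-1$. Both readers are lamps, so every notch must be lit. Let the value $-\lambda_it_j$ of $h_i$ light notches $j,\dots,r-1$. Let the value $t_{j'}$ of $g_{i^+}$ light notches $1,\dots,j'-1$. Both rules are monotone as required. All notches are lit if and only if $j'\ge j$, which is again (5).

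Inequalities (4) and (5) imply (1). Conversely, if (1) holds, they are satisfied by $z_{h_i}=\sigma_i\lambda_iz_{i^+}$. The size bound is immediate from the construction. ∎

## 4. From layouts to orthogonal terrains

A *peak* of an orthogonal terrain is the upper endpoint of a vertical edge.

**Lemma 5.** *From a layout with $\nu$ posts and size $s$ one can compute in polynomial time an orthogonal terrain $T$ with $O(s)$ vertices, a set $W$ of $O(s)$ witnesses in the interiors of horizontal edges, and $k=\Theta(\nu)$, such that:*

- *if the layout has a feasible assignment, then $k$ peaks see all of $T$;*
- *if at most $k$ points of $T$ see $W$, then the layout has a feasible assignment.*

### 4.1 Construction

We specify the horizontal edges, called *platforms*. Consecutive platforms are joined by vertical edges. We describe stairs and lamps that face right; the others are mirror images.

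The *run* from a point $c$ to a lower point $p$ is
$$\operatorname{run}(c,p)=\frac{|x(p)-x(c)|}{y(c)-y(p)}.$$
It is the reciprocal of the elevation of $c$ from $p$.

**Calibration.** Let a stair $P$ read a screen $S$. Write $S-P=(a,-b)$ and $S(P)-P=(a',-b')$. All four numbers are positive, and (L2) and $(*)$ give $a'/b'<a/b$. Hence
$$\operatorname{run}\big(P+t(S(P)-P),\,S\big)=\frac{a-ta'}{b-tb'}=\frac ab+\gamma(P,S)\,t+O(t^2),$$
where $\gamma(P,S)=(ab'-a'b)/b^2>0$.

Choose positive rationals $\kappa_P$ for the stairs and $\gamma_S$ for the screens such that
$$\kappa_P\,\gamma(P,S)=\gamma_S\quad\text{whenever a stair }P\text{ reads }S.$$
This is possible by (L4). For each screen read by two stairs, designate one that reads nothing else. Set $\kappa_P=1$ for all undesignated stairs, and solve for the designated ones. Set $\gamma_S=1$ if both readers are lamps.

**Screens.** Let $S$ have left and right readers $L,R$, and notch thresholds $\theta_1,\dots,\theta_e$ from left to right. Put $\alpha_L=\operatorname{run}(L,S)$ and $\alpha_R=\operatorname{run}(R,S)$. Write $S[t]=S+(t\varepsilon^2,0)$.

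Start with the platform from $S[-2]$ to $S[e+3]$. For each $j$, cut into it a rectangular notch with left rim $S[j]$, depth $\varepsilon^3$ and width $\varepsilon^3\omega_j$, where
$$\omega_j=\alpha_L+\alpha_R+\varepsilon\gamma_S(\theta_j+\tfrac12).$$
The *left offset* of a point on the floor of a notch is its distance from the left wall divided by $\varepsilon^3$. The *right offset* is defined likewise. The two offsets sum to $\omega_j$.

If $|D_L|\le|D_R|$, put a witness in every notch at left offset $\alpha_L+\varepsilon\gamma_S(z-\frac14)$, for each $z\in D_L$. Otherwise do the same with right offsets, $\alpha_R$ and $D_R$.

**Stairs.** Let $P$ have domain $t_1<\dots<t_r$. Put $t_{r+1}=t_r+1$ and $S=S(P)$. For $j\le r$, define the *aim point* $b_j=S[e_j+\frac12]$, where $e_j$ is the number of notches that $t_j$ does not light. The notches lit by $t_j$ are those to the right of $b_j$, and $x(b_1)\ge\dots\ge x(b_r)$.

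Let $p_j=P+\varepsilon\kappa_Pt_j(S-P)$. Define *corners* $c_1,\dots,c_{r+1}$ as follows. Put $c_1=p_1$, and let $c_{j+1}$ be the point of the segment $c_jb_j$ with $x(c_{j+1})=x(p_{j+1})$. Explicitly,
$$y(c_{j+1})-y(S)=\big(y(c_j)-y(S)\big)\,\frac{x(b_j)-x(p_{j+1})}{x(b_j)-x(p_j)}.$$
So the coordinates are rational functions of $\varepsilon$ of polynomial size. Each step has width $O(\varepsilon)$ and aims at a point $S+O(\varepsilon^2)$. By induction, $c_j=p_j+O(\varepsilon^3)$.

The stair has $r+1$ platforms, with right ends $c_1,\dots,c_{r+1}$. The first has length $\varepsilon^2$, and each later one starts vertically below the previous corner. For $j\le r$, call the vertical edge below $c_j$ *riser $j$*, and call $c_j$ the *station* of the value $t_j$. The last corner $c_{r+1}$ is not a station.

**Sockets.** To force a guard onto this stair, cut two *sockets* into $S$, with rims $\rho=S[e+1]$ and $\rho=S[e+2]$. For an owner on the right, use mirrored sockets with rims $S[0]$ and $S[-1]$.

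For each rim $\rho$, let $u_j=\operatorname{run}(c_j,\rho)$. Since $b_j$ is left of $\rho$, the corner $c_{j+1}$ is strictly below the segment $c_j\rho$. Hence
$$u_1<\dots<u_{r+1},\qquad u_j=\operatorname{run}(P,S)+O(\varepsilon).$$
Remove the screen's platform between $x(\rho)$ and $x(\rho)+\varepsilon^3u_{r+1}$, and insert the *ledge*
$$\big[x(\rho)+\varepsilon^3u_r,\ x(\rho)+\varepsilon^3u_{r+1}\big]\times\{y(S)-\varepsilon^3\}.$$
Put a witness at the midpoint of the ledge. The gap between $\rho$ and the ledge is filled below. As a point set, the socket is the part of $T$ over the closed removed interval that is at least as high as the ledge.

**Lamps.** A lamp $P=(x,y)$ has the platforms
$$[x-\varepsilon^2,x]\times\{y\}\quad\text{and}\quad[x+\varepsilon^2,x+2\varepsilon^2]\times\{y-\varepsilon\}.$$
The station of its only value $0$ is $P$.

**Filling the gaps.** All platforms so far have positive height. Let $B$ exceed all these heights. Fill the gap in each lamp with a platform at height $-2B$. Fill every other gap, between consecutive posts or inside a socket, with a *ditch*. A ditch consists of three platforms of equal length, at heights $-B$, $-2B$, $-B$.

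A *shaft* is a platform at height $-2B$ together with its two vertical edges. Put a witness at the midpoint of each shaft's floor. Finally, set
$$k=\#\text{shafts}+\#\text{stairs}.$$
The bounds on $k$, on $|W|$ and on the number of vertices are immediate.

### 4.2 Four visibility facts

The *block* of a post $P$ is the part of $T$ over the closed $x$-range spanned by its platforms. Every point of $T$ at positive height lies in a block. Points in the block of $P$ satisfy $x=x(P)+O(\varepsilon)$ and $y\le y(P)+O(\varepsilon)$. This gives the first fact.

**(F1)** *Let $P\ne Q$ be posts. From a point $P+O(\varepsilon)$, the elevation of any point in the block of $Q$ is at most the elevation of $Q$ from $P$, plus $O(\varepsilon)$.*

The second fact follows from the calibration and from $c_j=p_j+O(\varepsilon^3)$.

**(F2)** *Let $c$ be the station of value $z$ of a reader $P$ of $S$, and let $\rho$ be a rim of a notch of $S$. Then*
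$$\operatorname{run}(c,\rho)=\operatorname{run}(P,S)+\varepsilon\gamma_Sz+O(\varepsilon^2).$$

The *lid* of a screen is the segment from $S[-2]$ to $S[e+3]$. No point of the screen's block is above it.

**(F3)** *Every station of a reader sees the whole lid. The station $c_j$ of an owner sees the lid from $b_j$ onward, in the direction away from the owner. Every station of the keeper of a stair sees all platforms and risers of that stair.*

*Proof.* Let the station belong to the post $Q$ and the target to the post $P$. The sight segment tends to $QP$ as $\varepsilon\to0$. By $(*)$, it passes above all blocks between them, and it clearly passes above the ditches.

The block of $P$ does not obstruct it. For a screen, the segment stays at or above the lid. For a stair, the segment rises from the target in the direction in which the stair descends.

It remains to check the block of $Q$.

- If $Q$ is a lamp, the segment drops by $O(\varepsilon^2)$ over the block, while the lower platform is $\varepsilon$ below the station.
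- If $Q$ is a stair acting as reader or keeper, the directions from the station to later corners tend to the direction from $Q$ to $S(Q)$. By (L2), (L3) and $(*)$, that direction points strictly below $QP$.
- If $Q$ is the owner, all later corners lie on or below the line $c_jb_j$. This follows by induction: for $i\ge j$, the corner $c_{i+1}$ is on the segment $c_ib_i$, and $b_i$ is on or below that line. The sight segment is on or above that line.

In the last two cases, a descending segment that clears the corners also clears their platforms. ∎

The last fact is similar triangles. Its mirror image also holds.

**(F4)** *Let $\rho$ be the left rim of a notch, and let $c$ be a point left of $\rho$. If $c$ sees the floor point of left offset $u>0$, then $c$ is higher than $\rho$ and $\operatorname{run}(c,\rho)\le u$.*

*Conversely, suppose $c$ is higher than $\rho$ and sees the part of the lid over the notch. Then $c$ sees all floor points of left offset at least $\operatorname{run}(c,\rho)$. If there is such a point, then $c$ also sees the whole right wall.*

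*The same holds for the ledge of a socket and the wall above its far end, with offsets measured from $x(\rho)$.*

### 4.3 A feasible assignment gives a guard set

Put a guard at the station of the assigned value of every stair and lamp. In every ditch, put a guard at the top of one wall of the shaft. These are $k$ peaks. We check that they see all of $T$.

A ditch guard sees its shaft, the two platforms at height $-B$, and the two outer walls of the ditch. A lamp guard sees the lamp's shaft and both its platforms. By (F3), every stair is seen by its keeper's guard, and the platforms on each lid are seen by a reader's guard.

In a socket, the ledge and the wall above it are seen by the owner's guard $c_j$. This follows from (F3), (F4) and $u_j\le u_r$.

It remains to consider a notch, with threshold $\theta$ and width $\varepsilon^3\omega$. Let $\beta_L,\beta_R$ be the runs from the two readers' guards to their respective near rims. Both are less than $\omega$, so both walls are seen. By (F2),
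$$\beta_L+\beta_R-\omega=\varepsilon\gamma_S\big(z_L+z_R-\theta-\tfrac12\big)+O(\varepsilon^2).$$
If $z_L+z_R\le\theta$, this is negative, and the two guards cover the floor by (F4).

Otherwise an owner $P$ lights the notch, say from the left. Its guard sees the lid over the notch by (F3). The owner is first and the reader is second, so $\operatorname{run}(P,S)<\alpha_L$. The runs of the owner's guard and the right reader's guard therefore sum to
$$\operatorname{run}(P,S)+\alpha_R+O(\varepsilon)<\omega.$$
These two guards cover the floor.

### 4.4 A guard set gives a feasible assignment

We first determine which points of $T$ can see each witness. A witness lies in the interior of a platform, so no lower point sees it.

**A shaft witness is seen only from its shaft.** A shaft is flanked on both sides by platforms as long as it is wide, at height at least $-B$. A sight line leaving the shaft passes on or above the near end of such a platform and keeps rising. At the far end it has height at least $-2B+3B=B$. It never meets $T$ again.

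**A socket witness is seen only from its socket and from the risers of its stair.** Let the witness $w$ belong to a stair $P$ on the left of $S$. A point outside the socket that sees $w$ is higher than the lid, so it is in the block of another post.

If the point is on the right, its elevation from $w$ is at least $2/(u_{r+1}-u_r)$. This tends to infinity as $\varepsilon\to0$, contradicting (F1).

If it is on the left, it lies on or above the line $w\rho$. This line has run $(u_r+u_{r+1})/2$, which tends to $\operatorname{run}(P,S)$. Since $P$ is first, (F1) puts the point in the block of $P$. The only points of that block that can see a lower point to their right lie on the risers or on the wall below $c_{r+1}$. That wall, including $c_{r+1}$, is strictly below the line $w\rho$. So the point is on a riser.

**A notch witness is seen only from its notch and from the blocks of its screen's readers and owners.** Its offsets are $\alpha_L+O(\varepsilon)$ and $\alpha_R+O(\varepsilon)$. By (F4), a point outside the notch that sees it is above the lid. Its elevation from the witness is at least the elevation of the reader on that side, minus $O(\varepsilon)$. Now apply (F1) and (L1).

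Suppose that at most $k$ guards see $W$. Consider the following $k$ pairwise disjoint sets: the shafts, and, for each stair, the union of its risers and its first socket. Each set must contain a guard. So each contains exactly one, and there are no other guards.

In particular, no guard is in a notch or in a second socket. The witness in the second socket of a stair $P$ therefore forces the guard of $P$ onto a riser, say riser $j$. Define $z_P=t_j$. The block of each stair or lamp contains exactly one guard.

We claim that this assignment is feasible. Suppose instead that some notch of a screen $S$ is not lit and has $z_L+z_R\ge\theta+1$. Then it contains a witness $w$ with
$$\text{left offset}\le\alpha_L+\varepsilon\gamma_S(z_L-\tfrac14),\qquad \text{right offset}\le\alpha_R+\varepsilon\gamma_S(z_R-\tfrac14).$$
Indeed, we placed a witness for which one of these is an equality. The other then follows because the offsets sum to $\alpha_L+\alpha_R+\varepsilon\gamma_S(\theta+\frac12)$.

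Only the guards of readers and owners of $S$ could see $w$.

- The left reader's guard is no higher than its station, and their $x$-coordinates differ by at most $\varepsilon^2$. If it is above the lid, then by (F2) its run to the left rim is at least $\alpha_L+\varepsilon\gamma_Sz_L-O(\varepsilon^2)$. This exceeds the left offset of $w$. By (F4), the guard does not see $w$. The right reader is symmetric.
- An owner's guard is at or vertically below its station $c_j$. The notch is not lit, so $w$ is strictly below the line $c_jb_j$. That line passes through $c_{j+1}$. Hence the segment from the guard to $w$ passes strictly below $c_{j+1}$ and is blocked.

So no guard sees $w$, a contradiction. This proves Lemma 5. ∎

Lemmas 3, 4 and 5 prove Theorem 2 for orthogonal terrains.

## 5. Strict terrains

Let $T,W,k$ be as in Lemma 5. For each vertical edge, with peak $t$ and foot $f$, let $f'$ be the point at distance $\tau$ from $f$ on the platform incident to $f$. Replace the path $t,f,f'$ by the segment $tf'$. For small $\tau$, this gives a strict terrain $T'$ with the same number of vertices. It contains $W$ and all peaks of $T$, and its ground contains the ground of $T$.

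**Lemma 6.** *For small $\tau$, every set of peaks that guards $T$ also guards $T'$. If $k$ points of $T'$ see $W$ on $T'$, then at most $k$ points of $T$ see $W$ on $T$.*

*Proof.* Suppose a segment between two points of $T'$ passes below $T'$. Its greatest depth below $T'$ is attained at a vertex where the slope of $T'$ decreases. Such a vertex is a peak of $T$, so the segment is also blocked in $T$. Hence points common to $T$ and $T'$ have the same mutual visibility in both terrains.

For the first claim, it remains to cover a slanted edge $tf'$. By symmetry, assume it descends to the right. Visibility regions are finite unions of closed subchains. So for small $\tau$, every vertex of $T$ that sees $f'$ also sees $f$ in $T$.

Let $c$ be a guard that sees $f'$. Since $c$ also sees $f$, either $c=t$ or $c$ lies to the right of $f'$. In the first case, $c$ sees the edge. In the second, for every $p$ on the edge, the chain $p,f',c$ is convex and nowhere below $T'$. Thus $c$ sees $p$.

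For the second claim, consider a guard $p$ in the interior of such an edge $tf'$. Every witness $w$ that it sees is on or above the line $tf'$. For small $\tau$, this forces $w$ to lie to the right of $f'$. The chain $t,p,w$ is then convex and nowhere below $T'$, so $t$ sees $w$. Move every such guard to its peak $t$. Now all guards lie on both terrains. ∎

This completes the proof of Theorem 2.

## 6. Proof of Theorem 1

Theorem 2 reduces Grid Tiling to continuous guarding and to vertex guarding, on both classes of terrains. For discrete guarding, take the strict terrain and subdivide its edges at the points of $W$.

The collinear vertices created by this subdivision are not essential. Apply $(x,y)\mapsto(x,y+\zeta x^2)$ to the vertices, for a sufficiently small $\zeta>0$. Noncollinear triples keep their orientation, and the middle point of each collinear triple drops below the segment joining the other two. Visibility between vertices is therefore unchanged, and no three vertices remain collinear.

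**Parts 1 and 2.** Deciding whether a $d$-vertex graph has a clique of size $m$ is W[1]-hard in $m$. Under ETH, it has no $f(m)d^{o(m)}$-time algorithm [6, 7].

Given such a graph with at least one edge, let $\Gamma_{ii}$ be the equality relation on its vertices. For $i\ne j$, let $\Gamma_{ij}$ be the adjacency relation. Solutions correspond exactly to ordered $m$-cliques. Theorem 2 gives $k=\Theta(m^2)$ and $n=O(m^2d^4)$, which proves W[1]-hardness. An $f(k)n^{o(\sqrt k)}$-time algorithm would solve Clique in time $f'(m)d^{o(m)}$ for a computable $f'$.

**Part 3.** Under ETH, 3-colourability of $m$-vertex graphs cannot be decided in time $2^{o(m)}$ [10, 7].

Take $d=3$. Let $\Gamma_{ij}$ be equality if $i=j$, inequality if $ij$ is an edge, and the full relation otherwise. Solutions correspond exactly to proper 3-colourings. Theorem 2 gives $n=O(m^2)$, so a $2^{o(\sqrt n)}$-time algorithm would contradict ETH.

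**Part 4.** With $\eta=1/(k+1)$, a $(1+\eta)$-approximation decides whether $k$ guards suffice. The two claims now follow from Parts 1 and 2. ∎
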